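\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\lie}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\ttt}{\mathsf{t}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
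\newcommand{\oA}{\otimes_{A}}
\newcommand{\oAop}{\otimes_{A^{\mathrm{op}}}}
\newcommand{\gvf}{\varphi}
\newcommand{\gve}{\varepsilon}

\begin{document}

\title[Batalin-Vilkovisky structures by reduction to degree zero]{Batalin-Vilkovisky structures on Ext and Tor\\ by reduction to degree zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of the theorem of Kowalzig and Kr\"ahmer that every module-comodule over a left Hopf algebroid gives rise to a differential calculus. The main tool is an elementary acyclicity statement: a natural chain operation of cochains on chains is null-homotopic as soon as it vanishes on $0$-chains. The mixed Leibniz rule and the Cartan-Rinehart homotopy formula then only have to be checked on $0$-chains, where no cochain of degree greater than one contributes. The ground ring and the coefficients are arbitrary, and the operators are those of the original theorem.
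\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Differential calculi}
Multivector fields act on differential forms by contraction and by Lie derivative, and the exterior differential links the two actions. The same pattern occurs in many pairs of a cohomology and a homology theory. Following Nest, Tamarkin and Tsygan, it is axiomatised as below. Throughout, $k$ is a commutative ring and $[\cdot,\cdot]$ is the graded commutator.

\begin{definition}
\begin{enumerate}
\item A \emph{Gerstenhaber algebra} is a graded commutative $k$-algebra $(V,\smallsmile)$ with a graded Lie bracket $\{\cdot,\cdot\}$ on $V[1]$ such that, for $\gvf\in V^p$, the map $\{\gvf,\cdot\}$ is a derivation of $\smallsmile$ of degree $p-1$.
\item A \emph{Gerstenhaber module} over $V$ is a graded $k$-module $\Omega$ with operators $\iota_\gvf:\Omega_n\to\Omega_{n-p}$ and $\lie_\gvf:\Omega_n\to\Omega_{n-p+1}$, linear in $\gvf\in V^p$, which satisfy
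\begin{equation}\label{actions}
\iota_1=\id,\qquad \iota_\gvf\iota_\psi=\iota_{\gvf\smallsmile\psi},\qquad [\lie_\gvf,\lie_\psi]=\lie_{\{\gvf,\psi\}}
\end{equation}
and the \emph{mixed Leibniz rule}
\begin{equation}\label{leibniz}
[\iota_\psi,\lie_\gvf]=\iota_{\{\psi,\gvf\}}.
\end{equation}
\item The module is \emph{Batalin-Vilkovisky}, and $(V,\Omega)$ is a \emph{differential calculus}, if one is also given $\BB:\Omega_n\to\Omega_{n+1}$ with $\BB^2=0$ and
\begin{equation}\label{cartan}
\lie_\gvf=[\BB,\iota_\gvf].
\end{equation}
\end{enumerate}
\end{definition}

\subsection{Aims and objectives}
Kowalzig and Kr\"ahmer \cite{KK3} attached a differential calculus to any module-comodule $M$ over a left Hopf algebroid $U$. Most of their proof consists of long calculations on chains and cochains of arbitrary degree, above all for \eqref{leibniz} and \eqref{cartan}. Our aim is to replace the calculations for these two identities by a single argument.

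We rely on the basic identities of a left Hopf algebroid, on the para-cyclic structure of its chain complex, and on Gerstenhaber's theorem on operads with multiplication. This background, which \cite{KK3} also assumes, is stated in \S\ref{prelim}. From \cite{KK3} itself we take constructions and notation, but no result.

\subsection{Natural operations}
We first show in \S\ref{algebra} that one may calculate with the chains of $U$ as though they were Hochschild chains $(x_0,\ldots,x_n)$ of a ring. Every operator in the calculus then becomes a sum of \emph{formulae} such as $(x_0\gvf(x_1,x_2),x_3)$. We call such sums \emph{natural operations}. They form a complex whose differential $\nabla$ measures the failure to be a chain map; see Definition~\ref{natural}. In \S\ref{operations} we prove:

\begin{theorem}\label{reduction}
If a natural operation $F$ satisfies $\nabla F=0$ and vanishes on $0$-chains, then $F=\nabla H$ for some natural operation $H$.
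\end{theorem}

The reason is that the last variable in a formula can be slid, up to homotopy, until it stands next to $x_0$.

\subsection{The Batalin-Vilkovisky module}
Take the difference of the two sides of \eqref{leibniz} or \eqref{cartan}, and apply it to a $0$-chain $x$. The only nonzero values that occur are
\[
\delta\gvf(x,c),\qquad \bb(1,x,c),\qquad -x\,\delta\gvf(1,1),
\]
where $c$ is a $0$-cochain and $\gvf$ is a $1$-cochain. Each of these is visibly a $\nabla$-boundary. In this way we obtain \cite[Theorem~1.5]{KK3}, with the explicit operators of \cite[\S5.4]{KK3}. The notation is explained in \S\S\ref{prelim}--\ref{algebra}.

\begin{theorem}[Kowalzig-Kr\"ahmer]\label{main}
Let $M$ be any module-comodule over a left Hopf algebroid $U$. The operations \eqref{cupbracket} make $H^\bullet_M(U)$ a Gerstenhaber algebra. The cap product \eqref{cap}, the Lie derivative \eqref{lie} and the cyclic differential $\BB$ make $H_\bullet^M(U)$ a Batalin-Vilkovisky module over it.
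\end{theorem}

\begin{corollary}\label{exttor}
Suppose in addition that $M$ is a stable anti Yetter-Drinfel'd module and that $U$ is projective as a right module over its base algebra $A$, acting by left multiplication via the target map. Then $(\Ext_U(A,A),\Tor^U(M,A))$ is a differential calculus.
\end{corollary}

For associative algebras, the operators and their relations go back to Rinehart \cite{Rin}, Goodwillie \cite{Goo}, Gel'fand, Daletski\u{\i} and Tsygan \cite{GDT}, and Getzler \cite{Get}. The closest later treatments of Theorem~\ref{main} are those of Kowalzig \cite{Kow}, who extended it to cyclic opposite modules over operads, and of Fiorenza and Kowalzig \cite{FK}, who found an explicit homotopy for \eqref{leibniz}. Both proceed by calculation in all degrees. Our Definition~\ref{cycmod} is a variant of the notion introduced in \cite{Kow}.

The method used here is a form of acyclic models \cite{EM}. Encoding operations on cochains by coloured words or lattice paths is due to McClure and Smith \cite{MS} and to Batanin, Berger and Markl \cite{BB,BBM}. So is the observation that the cosimplicial degree does not affect the resulting homotopy type, of which Lemma~\ref{slide} is an elementary cyclic analogue. Operations on chains are organised by the operad of Kontsevich and Soibelman \cite{KS}; see \cite{Che} for a recent combinatorial model. What we add is the use of the reduction to degree zero as a proof of the calculus identities. It requires neither explicit homotopies in positive degrees nor the homology of any of these operads.

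\section{Preliminaries}\label{prelim}

\subsection{Bialgebroids and Hopf algebroids}
Let $U$ be a left bialgebroid over a $k$-algebra $A$. Its source and target maps $s:A\to U$ and $t:A^{\mathrm{op}}\to U$ have commuting images. We use two tensor products, defined by
\[
t(a)u\oA v=u\oA s(a)v,\qquad ut(a)\oAop v=u\oAop t(a)v,
\]
and usually write tensors of the second kind as tuples. The coproduct $\Delta(u)=u_{(1)}\oA u_{(2)}$ is multiplicative. Together with the counit $\gve$, it satisfies
\begin{gather}
\Delta(s(a)t(b))=s(a)\oA t(b),\qquad u_{(1)}t(a)\oA u_{(2)}=u_{(1)}\oA u_{(2)}s(a),\label{takeuchi}\\
\gve(s(a)t(b)u)=a\gve(u)b,\qquad \gve(uv)=\gve(us(\gve v))=\gve(ut(\gve v)).\label{counit}
\end{gather}
We assume that $U$ is a \emph{left Hopf algebroid}, meaning that $u\oAop v\mapsto u_{(1)}\oA u_{(2)}v$ is bijective. The preimage $u_+\oAop u_-$ of $u\oA 1$ obeys \cite[Proposition~3.7]{Sch}
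\begin{gather}
t(a)u_+\oAop u_-=u_+\oAop u_-t(a),\label{sch1}\\
u_{+(1)}\oA u_{+(2)}\oAop u_-=u_{(1)}\oA u_{(2)+}\oAop u_{(2)-},\label{sch2}\\
((uv)_+,(uv)_-)=(u_+v_+,v_-u_-),\qquad (s(a)_+,s(a)_-)=(s(a),1).\label{sch3}
\end{gather}

\subsection{Module-comodules and their chain complexes}
A \emph{module-comodule} is a right $U$-module $M$ with a left $U$-coaction $m\mapsto m_{(-1)}\oA m_{(0)}$ whose underlying left $A$-action is $am=mt(a)$. By \cite{KK2}, the $k$-modules $C_n(U,M):=M\oAop U^{\oAop n}$ form a para-cyclic $k$-module. Its operators send $(m,u^1,\ldots,u^n)$ to
\[
\begin{array}{lll}
\dd_0: & (m,u^1,\ldots,u^{n-1}t(\gve u^n)),&\\
\dd_i: & (m,\ldots,u^{n-i}u^{n-i+1},\ldots,u^n), & 1\le i\le n,\\
\sss_i: & (m,\ldots,u^{n-i},1,u^{n-i+1},\ldots,u^n), & 0\le i\le n,\\
\ttt: & (m_{(0)}u^1_+,u^2_+,\ldots,u^n_+,u^n_-\cdots u^1_-m_{(-1)}).&
\end{array}
\]
Here $u^0$ stands for $m$, and $\ttt(m)=m_{(0)}m_{(-1)}$ in degree $0$. Para-cyclic means that all relations of a cyclic $k$-module hold, with the possible exception of $\ttt^{n+1}=\id$. The quotients
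\[
C_n^\cyc(U,M):=C_n(U,M)/\mathrm{im}(\id-\ttt^{n+1})
\]
therefore form a cyclic $k$-module. Its homology with respect to $\bb=\sum_i(-1)^i\dd_i$ is $H^M_\bullet(U)$.

\subsection{The cyclic differential}
In degree $n$, put
\[
\tau:=(-1)^n\ttt,\qquad \NN:=\sum_{j=0}^n\tau^j,\qquad \sss_{-1}:=\ttt\sss_n,\qquad \BB:=(\id-\tau)\sss_{-1}\NN.
\]
On any cyclic $k$-module one has $\BB^2=0$ and $[\bb,\BB]=0$, and $\BB$ induces $\sss_{-1}\NN$ on the normalised complex \cite[Chapter~2]{Lod}. In our case,
\begin{equation}\label{extra}
\sss_{-1}(m,u^1,\ldots,u^n)=(m_{(0)},u^1_+,\ldots,u^n_+,u^n_-\cdots u^1_-m_{(-1)}).
\end{equation}
With $\dd_\last$ denoting the last face in each degree, the para-cyclic relations give
\begin{equation}\label{extrarel}
\dd_0\sss_{-1}=\id,\quad \dd_\last\sss_{-1}=\ttt,\quad \sss_{-1}\sss_{-1}=\sss_0\sss_{-1},\quad \dd_1\sss_{-1}=\sss_{-1}\dd_0,
\end{equation}
the last of these in positive degrees.

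\subsection{Operads with multiplication}
Let $\cO$ be a nonsymmetric operad of $k$-modules with identity $\one$. We call elements of $\cO(p)$ cochains of arity $p$. A \emph{multiplication} consists of $\mu\in\cO(2)$ and $e\in\cO(0)$ with $\mu\circ_1\mu=\mu\circ_2\mu$ and $\mu\circ_1e=\mu\circ_2e=\one$. From now on, $\gvf$ has arity $p$ and $\psi$ has arity $q$. Set
\begin{equation}\label{cupbracket}
\begin{gathered}
\gvf\smallsmile\psi:=(\mu\circ_2\gvf)\circ_1\psi,\qquad
\gvf\bar\circ\psi:=\sum_{i=1}^p(-1)^{(q-1)(i-1)}\gvf\circ_i\psi,\\
\{\gvf,\psi\}:=\gvf\bar\circ\psi-(-1)^{(p-1)(q-1)}\psi\bar\circ\gvf,\qquad \delta\gvf:=\{\mu,\gvf\}.
\end{gathered}
\end{equation}
If we write $\mu$ as juxtaposition of formal arguments, then
\begin{equation}\label{delta}
\begin{split}
(-1)^{p+1}\delta\gvf(z_1,\ldots,z_{p+1})={}&z_1\gvf(z_2,\ldots,z_{p+1})+\sum_{i=1}^p(-1)^i\gvf(\ldots,z_iz_{i+1},\ldots)\\
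&+(-1)^{p+1}\gvf(z_1,\ldots,z_p)z_{p+1}.
\end{split}
\end{equation}
The following is classical \cite{Ger,GS}; the conventions are those of \cite[\S2.2]{Kow}.

\begin{theorem}\label{gerst}
The map $\delta$ makes $(\cO,\smallsmile)$ a DG algebra and $(\cO[1],\{\cdot,\cdot\})$ a DG Lie algebra. Its cohomology is a Gerstenhaber algebra.
\end{theorem}

\section{The Gerstenhaber algebra}\label{algebra}

This section constructs the operad of cochains and its action on chains. It contains all the Hopf algebroid theory that the proof requires.

\subsection{The operad of cochains}
Let $C^p(U,A)$ consist of the $k$-linear maps $\gvf:U^{\oAop p}\to A$ with $\gvf(t(a)u^1,\ldots,u^p)=\gvf(u^1,\ldots,u^p)a$, and let $C^0(U,A)=A$. As in \cite{KK3}, put
\[
\DD_\gvf(u^1,\ldots,u^p):=s\big(\gvf(u^1_{(1)},\ldots,u^p_{(1)})\big)\,u^1_{(2)}\cdots u^p_{(2)},
\]
and $\DD_a:=s(a)$ for $a\in A$. By \eqref{takeuchi}, this is well defined and commutes with left and right multiplication by $t(A)$. Such maps can therefore be tensored over $A^{\mathrm{op}}$.

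\begin{lemma}\label{Dlemma}
For $v=\DD_\gvf(u^1,\ldots,u^p)$ one has
\begin{align}
\gve(v)&=\gvf(u^1,\ldots,u^p),\label{D1}\\
v_{(1)}\oA v_{(2)}&=\DD_\gvf(u^1_{(1)},\ldots,u^p_{(1)})\oA u^1_{(2)}\cdots u^p_{(2)},\label{D2}\\
v_+\oAop v_-&=\DD_\gvf(u^1_+,\ldots,u^p_+)\oAop u^p_-\cdots u^1_-.\label{D3}
\end{align}
\end{lemma}

\begin{proof}
We have $\gve(v)=\gvf\big(t(\gve(u^1_{(2)}\cdots u^p_{(2)}))u^1_{(1)},u^2_{(1)},\ldots,u^p_{(1)}\big)$. Equations \eqref{takeuchi} and \eqref{counit} give $t(\gve(u_{(2)}u'))u_{(1)}=ut(\gve u')$. Applying this to $u^1,\ldots,u^p$ in turn proves \eqref{D1}. Equation \eqref{D2} follows from \eqref{takeuchi}, since $\Delta$ is multiplicative and coassociative. Finally, \eqref{sch3} gives
\[
v_+\oAop v_-=s\big(\gvf(u^1_{(1)},\ldots,u^p_{(1)})\big)u^1_{(2)+}\cdots u^p_{(2)+}\oAop u^p_{(2)-}\cdots u^1_{(2)-},
\]
which is \eqref{D3} by \eqref{sch2}.
\end{proof}

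The faces of $C_\bullet(U,M)$ are numbered from the right, and we number the arguments of cochains in the same way. Thus $\gvf\circ_i\psi$ is defined by inserting $\DD_\psi$ into the $i$-th argument of $\gvf$ \emph{from the right}.

By \eqref{D2}, the map $\DD_{\gvf\circ_i\psi}$ is obtained by inserting $\DD_\psi$ into the same argument of $\DD_\gvf$. By \eqref{D1}, $\gvf\mapsto\DD_\gvf$ is injective. It sends $\one:=\gve$, $\mu(u,v):=\gve(uv)$ and $e:=1_A$ to the identity, the product and the unit of $U$. Hence $C^\bullet(U,A)$ is an operad with multiplication.

By \eqref{counit} and \eqref{D1}, its cup product and differential are
\begin{align*}
(\gvf\smallsmile\psi)(u^1,\ldots,u^{p+q})={}&\gvf\big(u^1,\ldots,u^pt(\psi(u^{p+1},\ldots,u^{p+q}))\big),\\
\delta\gvf(u^1,\ldots,u^{p+1})={}&\gve\big(u^1s(\gvf(u^2,\ldots,u^{p+1}))\big)+\sum_{i=1}^p(-1)^i\gvf(\ldots,u^iu^{i+1},\ldots)\\
&+(-1)^{p+1}\gvf\big(u^1,\ldots,u^pt(\gve u^{p+1})\big).
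\end{align*}
These are the operations of \cite{KK3}. So is the bracket, as one sees on replacing $i$ by $p+1-i$ in \eqref{cupbracket}.

\begin{definition}
Let $C^p_M(U)$ consist of those $\gvf\in C^p(U,A)$ for which applying $\DD_\gvf$ to any $p$ consecutive factors $U$ of any $C_n(U,M)$ descends to $C^\cyc_\bullet(U,M)$. For $p=0$, this refers to inserting $s(\gvf)$ at any position.
\end{definition}

This condition is preserved by the $\circ_i$. It holds for $\one$, $\mu$ and $e$, which act by identities, faces and degeneracies. So $C^\bullet_M(U)$ is again an operad with multiplication, and Theorem~\ref{gerst} gives:

\begin{corollary}\label{galg}
The cohomology $H^\bullet_M(U)$ of $C^\bullet_M(U)$ is a Gerstenhaber algebra.
\end{corollary}

\subsection{The action on chains}
For tuples $f,f'$ of cochains, let $f\circ f'$ be the tuple obtained by inserting the entries of $f'$, in order, into the arguments of the entries of $f$. We write $\one^j$ for $j$ consecutive entries $\one$.

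\begin{definition}\label{cycmod}
A \emph{cyclic $\cO$-module} is a sequence of $k$-modules $\cM_n$, $n\ge0$, with linear operators $\ttt$ on $\cM_n$ such that $\ttt^{n+1}=\id$, and with linear maps
\[
\langle f_0,\ldots,f_l\rangle:\cM_n\to\cM_l
\]
for all $f_0,\ldots,f_l\in\cO$ whose arities add up to $n+1$. These maps depend multilinearly on the $f_i$ and satisfy
\begin{equation}\label{axioms}
\langle\one^{n+1}\rangle=\id,\qquad \langle f\rangle\langle f'\rangle=\langle f\circ f'\rangle,\qquad \ttt\langle f,\gvf\rangle=\langle\gvf,f\rangle\ttt^p.
\end{equation}
We abbreviate $\gvf_{[j]}:=\langle\one^j,\gvf,\one,\ldots,\one\rangle$.
\end{definition}

The basic example is the Hochschild complex $\cM_n=R^{\otimes(n+1)}$ of a ring $R$ over the operad $\mathrm{Hom}(R^{\otimes\bullet},R)$. There $\langle f\rangle=f_0\otimes\cdots\otimes f_l$ and $\ttt(x_0,\ldots,x_n)=(x_n,x_0,\ldots,x_{n-1})$.

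A chain $(m,u^1,\ldots,u^n)$ displays only the entries $x_1=u^n,\ldots,x_n=u^1$. The next proof uses $\sss_{-1}$ to make $x_0$ visible as well.

\begin{proposition}\label{model}
The cyclic $k$-module $C^\cyc_\bullet(U,M)$ is a cyclic $C^\bullet_M(U)$-module in such a way that, in degree $n$,
\begin{equation}\label{faces}
\dd_i=\mu_{[i]}\ \ (0\le i<n),\qquad \dd_n=\mu_{[0]}\ttt,\qquad \sss_{-1}=e_{[0]}.
\end{equation}
Moreover, $\gvf_{[1]}$ is the operator $\DD'_\gvf$ that applies $\DD_\gvf$ to the last $p$ factors.
\end{proposition}

\begin{proof}
For $f=(f_0,\ldots,f_l)$ put $\DD_f:=\id_M\otimes\DD_{f_l}\otimes\cdots\otimes\DD_{f_0}$. These maps descend to $C^\cyc_\bullet(U,M)$ and satisfy $\DD_f\DD_{f'}=\DD_{f\circ f'}$. Furthermore,
\begin{equation}\label{commute}
\sss_{-1}\DD_f=\DD_{(\one,f)}\sss_{-1},\qquad \sss_0\DD_f=\DD_{(\one,f)}\sss_0,\qquad \dd_\last\DD_{(f,\one)}=\DD_f\dd_\last.
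\end{equation}
The first equation is \eqref{D3} substituted into \eqref{extra}, which is permitted by \eqref{sch1}. The other two are immediate.

Define $\langle f\rangle:=\dd_0\DD_f\sss_{-1}$. By \eqref{extrarel} and \eqref{commute},
\[
\sss_{-1}\DD_f\sss_{-1}=\DD_{(\one,f)}\sss_{-1}\sss_{-1}=\DD_{(\one,f)}\sss_0\sss_{-1}=\sss_0\DD_f\sss_{-1}.
\]
Applying $\dd_1$ gives
\[
\sss_{-1}\langle f\rangle=\DD_f\sss_{-1}.
\]
Since $\sss_{-1}$ is injective, the first two axioms in \eqref{axioms} follow. So does $\langle\one,f\rangle=\DD_f$, and in particular $\gvf_{[1]}=\DD'_\gvf$. We also get
\[
\ttt\langle f,\one\rangle=\dd_\last\sss_{-1}\langle f,\one\rangle=\dd_\last\DD_{(f,\one)}\sss_{-1}=\DD_f\ttt=\langle\one,f\rangle\ttt,
\]
and by iteration $\ttt^j\langle f,\one^j\rangle=\langle\one^j,f\rangle\ttt^j$.

Consider now the third axiom. If $f$ is empty, both powers of $\ttt$ in it are identities. Let $f$ have $l\ge1$ entries. As $\ttt^{n+1}=\id$ in each degree $n$, we have
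\[
\ttt\langle\one^l,\gvf\rangle=\ttt^{l+1}\langle\gvf,\one^l\rangle\ttt^{-l}=\langle\gvf,\one^l\rangle\ttt^p,
\]
and hence
\[
\ttt\langle f,\gvf\rangle=\ttt\langle\one^l,\gvf\rangle\langle f,\one^p\rangle=\langle\gvf,\one^l\rangle\langle\one^p,f\rangle\ttt^p=\langle\gvf,f\rangle\ttt^p.
\]

It remains to check \eqref{faces}. From $\langle\one,f\rangle=\DD_f$ we obtain $\dd_i=\mu_{[i]}$ for $0<i<n$ and $\sss_n=e_{[n+1]}$, so that $\sss_{-1}=\ttt\sss_n=e_{[0]}$. Finally, $\mu_{[0]}=\dd_0\dd_1\sss_{-1}=\dd_0$ by \eqref{extrarel}, and $\dd_n=\dd_0\ttt$.
\end{proof}

\section{Natural operations}\label{operations}

From here on, $\cO$ is any operad with multiplication and $\cM$ is any cyclic $\cO$-module. The operators $\bb$ and $\BB$ on $\cM$ are defined by means of \eqref{faces}.

\subsection{Formulae}\label{formulae}
Take variables $x_0,\ldots,x_n$ and symbols $\gvf_1,\ldots,\gvf_g$ of arities $p_1,\ldots,p_g$. A \emph{monomial} is an expression built from the variables by applying these symbols and an associative product with unit $1$. A \emph{formula} is a tuple $w=(y_0,\ldots,y_l)$ of monomials such that
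\begin{itemize}
\item each $\gvf_j$ occurs exactly once, and
\item the variables, read from left to right, are a cyclic rotation of $x_0,\ldots,x_n$.
\end{itemize}
An example is $(x_2\gvf_1(1,x_0),1,x_1)$.

If the $\gvf_j$ are cochains, then each $y_i$ describes an element $f_i\in\cO$, with the product read as $\mu$ and $1$ as $e$. We let $w$ act as
\[
\langle f_0,\ldots,f_l\rangle\ttt^\rho:\cM_n\to\cM_l,
\]
where $\rho$ is the number of variables to the left of $x_0$. By \eqref{axioms}, substituting the entries of one formula for the variables of another corresponds to composing the operators: the third axiom moves the powers of $\ttt$ to the right, and the second performs the substitution. By the operad axioms, the action is also compatible with replacing a symbol by a composite of cochains. Thus every identity between integer combinations of formulae holds on $\cM$.

Conversely, an identity that holds on the Hochschild complexes of all rings is an identity of formulae. Indeed, let $R$ be the ring whose $\mathbb{Z}$-basis is the set of monomials, with the tautological cochains $\gvf_j$. Distinct formulae send $x_0\otimes\cdots\otimes x_n$ to distinct basis tensors. In particular, $\bb^2=0$, $\BB^2=0$, $[\bb,\BB]=0$ and the DG Lie algebra identities of Theorem~\ref{gerst} may be used in calculations with formulae.

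\begin{definition}\label{natural}
A \emph{natural operation} $F$ of degree $r$ in $g$ cochains assigns to all $n,p_1,\ldots,p_g\ge0$ an integer combination of formulae with $l=n+r-\sum_jp_j$. For $\Phi=\gvf_1\otimes\cdots\otimes\gvf_g$, we write $F_\Phi$ for the resulting operator. We set
\[
(\nabla F)_\Phi:=[\bb,F_\Phi]-(-1)^rF_{\delta\Phi},
\]
where $\delta\Phi=\sum_j(-1)^{p_1+\cdots+p_{j-1}}\gvf_1\otimes\cdots\otimes\delta\gvf_j\otimes\cdots\otimes\gvf_g$. The operation \emph{vanishes on $0$-chains} if all the combinations with $n=0$ are zero.
\end{definition}

This is the usual differential of a complex of homomorphisms, so $\nabla^2=0$. If $F=\nabla H$ and the $\gvf_j$ are cocycles, then $F_\Phi=[\bb,H_\Phi]$ induces zero on the homology of $\cM$.

\subsection{The complexes of formulae}
Fix $g$. Let $K^n$ be the free abelian group on all formulae in $x_0,\ldots,x_n$, with arbitrary $l,p_1,\ldots,p_g$, graded by $l+\sum_jp_j$.

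Write a formula around a circle as $y_0\,|\,y_1\,|\cdots|\,y_l\,|$, with $1$ as the empty word. Besides the variables, this cyclic word contains \emph{marks}. The $l+1$ bars are the marks of colour $0$. The two brackets and the commas of $\gvf_j(\ldots)$ are the $p_j+1$ marks of colour $j$; if $p_j=0$, the only such mark is $\gvf_j$ itself. Within each colour, we number the marks from $0$ in the order in which they were written. The cyclic word and these numberings determine the formula.

Each of the following moves turns a formula into a formula.
\begin{enumerate}
\item \emph{Deleting a mark} that is not the only one of its colour. Deleting bar $i$ of $w$ gives $\dd_iw$. Deleting mark $i$ of colour $j$ replaces $\gvf_j$ by the $i$-th term, counted from $0$ and without its sign, of the coboundary \eqref{delta} of a symbol of arity $p_j-1$.
\item \emph{Doubling a mark}, the two copies being numbered consecutively. This creates a new entry or argument equal to $1$.
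\item \emph{Moving a variable} to any place that preserves the cyclic order of the variables.
\end{enumerate}

Let $\partial_j$ be the alternating sum of the deletions of colour $j$, taken to be zero if there is only one mark of that colour. The $\partial_j$ commute and square to zero. Therefore
\begin{equation}\label{partial}
\partial:=\partial_0+\sum_{j=1}^g(-1)^{l+1+p_{j+1}+\cdots+p_g}\partial_j
\end{equation}
is a differential on $K^n$. By \eqref{delta}, substituting $\delta\Phi$ into $w$ gives $w\delta:=\sum_{j\ge1}(-1)^{p_1+\cdots+p_j}\partial_jw$. Hence
\[
\partial w=\bb w-(-1)^{l+\sum_jp_j}w\delta.
\]

Given a natural operation $F$ of degree $r$, let $F_n\in K^n$ be the sum of its components on $n$-chains, each multiplied by $(-1)^{n\sum_jp_j}$. This identifies natural operations with sequences of elements $F_n\in K^n$ of degree $n+r$. Definition~\ref{natural} now reads
\begin{equation}\label{total}
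(\nabla F)_n=\partial F_n-(-1)^rF_{n-1}\bb,\qquad F_{-1}:=0.
\end{equation}

\begin{lemma}\label{slide}
For $n\ge1$, erasing $x_n$ is a chain homotopy equivalence $K^n\to K^{n-1}$.
\end{lemma}

\begin{proof}
We first change the signs of the basis elements. List the marks of a formula colour by colour, in the order $0,g,g-1,\ldots,1$. After each formula is multiplied by $(-1)^{\sum_j(g-j)p_j}$, the differential \eqref{partial} becomes the alternating sum of the deletions along this list, with forbidden deletions counting as zero. Now multiply each formula also by the sign of the permutation that takes this list to the order in which the marks are met when one reads the circle starting from $x_0$. Then $\partial$ becomes the alternating sum of the deletions in this reading order.

Read from $x_0$, a formula has the shape $w=v\,x_n\,c_1\cdots c_\nu$, where the $c_i$ are marks. Let $|v|$ be the number of marks in $v$. In the new basis, put
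\[
w_i:=v\,c_1\cdots c_i\,x_n\,c_{i+1}\cdots c_\nu,\qquad
h(w):=\sum_{i=1}^\nu(-1)^{|v|+i-1}\,v\,c_1\cdots c_i\,x_n\,c_i\cdots c_\nu.
\]
So the $i$-th summand of $h(w)$ doubles $c_i$ and places $x_n$ between the two copies.

Deleting one or the other of these copies contributes $w_{i-1}-w_i$ to $\partial h(w)$. The deletion of any other mark is allowed after the doubling if and only if it is allowed before, and it occurs in $\partial h(w)$ and $h\partial(w)$ with opposite signs. Hence
\[
(\partial h+h\partial)(w)=\sum_{i=1}^\nu(w_{i-1}-w_i)=w-w_\nu.
\]
Now $w_\nu$ arises from $w$ by erasing $x_n$ and then inserting it immediately before $x_0$. Both steps are chain maps, since they leave the marks alone, and their composite in the other order is the identity of $K^{n-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{reduction}}
By Lemma~\ref{slide}, erasing $x_1,\ldots,x_n$ identifies $H_\bullet(K^n)$ with $H_\bullet(K^0)$. Each chain map $K^n\to K^{n+1}$, $w\mapsto w\dd_i$, replaces one variable by a product of two, and so commutes with this erasure. It therefore induces the identity of $H_\bullet(K^0)$. As $w\bb$ is an alternating sum of $n+2$ such terms, the maps $w\mapsto w\bb$ induce the sequence
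\begin{equation}\label{exact}
H_\bullet(K^0)\xrightarrow{\ 0\ }H_\bullet(K^1)\xrightarrow{\ \simeq\ }H_\bullet(K^2)\xrightarrow{\ 0\ }H_\bullet(K^3)\xrightarrow{\ \simeq\ }\cdots,
\end{equation}
which is exact at $H_\bullet(K^n)$ for all $n\ge1$.

Suppose that $\nabla F=0$ and $F_0=\cdots=F_{n-1}=0$ for some $n\ge1$. By \eqref{total}, $F_n$ is a $\partial$-cycle and $F_n\bb=\pm\partial F_{n+1}$. Exactness of \eqref{exact} provides a cycle $G_{n-1}\in K^{n-1}$ and an element $G_n\in K^n$ with
\[
F_n=\partial G_n+(-1)^rG_{n-1}\bb.
\]
Let $G$ be the operation of degree $r+1$ with only these two components. Then $F-\nabla G$ is closed, and its components $0,\ldots,n$ vanish.

Repeat this for $n=1,2,\ldots$. Step $n$ contributes only to the components $n-1$ and $n$ of the homotopy, so the sum $H$ of all the operations $G$ is well defined. It satisfies $F=\nabla H$. \qed

\section{The Gerstenhaber module}

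In this section and the next, identities between operators are identities of formulae.

\subsection{The cap product}
Define
\begin{equation}\label{cap}
\iota_\gvf(x_0,\ldots,x_n):=(x_0\gvf(x_1,\ldots,x_p),x_{p+1},\ldots,x_n)
\end{equation}
for $p\le n$, and $\iota_\gvf:=0$ otherwise. Thus $\iota_\gvf=\dd_0\gvf_{[1]}$. By Proposition~\ref{model} and \eqref{D1}, on $C^\cyc_\bullet(U,M)$ this is the cap product of \cite{KK3},
\[
(m,u^1,\ldots,u^n)\mapsto\big(m,u^1,\ldots,u^{n-p}t(\gvf(u^{n-p+1},\ldots,u^n))\big).
\]

\begin{lemma}\label{caplemma}
One has $\iota_e=\id$, $\iota_\gvf\iota_\psi=\iota_{\gvf\smallsmile\psi}$ and $[\bb,\iota_\gvf]=\iota_{\delta\gvf}$.
\end{lemma}

\begin{proof}
The first two identities are read off from \eqref{cap}. In the third, all terms vanish unless $n>p$. In that case \eqref{delta} gives
\[
(-1)^{p+1}\iota_{\delta\gvf}=\sum_{i=0}^p(-1)^i\iota_\gvf\dd_i+(-1)^{p+1}\dd_0\iota_\gvf,
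\]
and the remaining faces satisfy $\iota_\gvf\dd_{p+i}=\dd_i\iota_\gvf$ for $i\ge1$.
\end{proof}

\subsection{The Lie derivative}
On $n$-chains with $p\le n+1$, define
\begin{equation}\label{lie}
\lie_\gvf:=(-1)^{p-1}\lambda_\gvf,\qquad
\lambda_\gvf:=\sum_{j=1}^{n-p+1}(-1)^{(p-1)j}\gvf_{[j]}+\sum_{j=0}^{p-1}\gvf_{[0]}\tau^j.
\end{equation}
Both operators are zero for $p>n+1$. So $\gvf$ is applied in all possible ways to $p$ cyclically consecutive entries, with $x_0$ kept in the first entry. By \eqref{axioms},
\begin{equation}\label{rotate}
\ttt^j\gvf_{[0]}=\gvf_{[j]}\ttt^j,\qquad \tau^j\gvf_{[0]}=(-1)^{(p-1)j}\gvf_{[j]}\tau^j\qquad(0\le j\le n-p+1).
\end{equation}

On $C^\cyc_n(U,M)$ with $p\le n$, this yields $\gvf_{[j]}=\ttt^{j-1}\DD'_\gvf\ttt^{1-j}$. Substituting $j=n-p+2-i$ in the first sum of \eqref{lie} and $j=i-1$ in the second, we find
\[
\lie_\gvf=\sum_{i=1}^{n-p+1}(-1)^{(p-1)(n-i+1)}\ttt^{n-p+1-i}\DD'_\gvf\ttt^{i+p}+\sum_{i=1}^p(-1)^{n(i-1)+p-1}\ttt^{n-p+1}\DD'_\gvf\ttt^i.
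\]
For $p=n+1$ we find $\lie_\gvf=(-1)^{p-1}\iota_\gvf\sss_{-1}\NN$. Hence \eqref{lie} is the Lie derivative of \cite{KK3}, where $\sss_{-1}\NN$ is written $\BB$.

The next lemma rests on the classical observation that disjoint insertions cancel in a commutator; compare \cite{Ger,Get}.

\begin{lemma}\label{lielemma}
One has $[\lie_\gvf,\lie_\psi]=\lie_{\{\gvf,\psi\}}$ and $[\bb,\lie_\gvf]=-\lie_{\delta\gvf}$.
\end{lemma}

\begin{proof}
Since $\bb=-\lie_\mu$, the second identity follows from the first, which we may prove for $\lambda$ in place of $\lie$. All formulae that occur have $x_0$ in their first entry. Every orbit of formulae under $w\mapsto\ttt w$ is free and has exactly one such member. It therefore suffices to calculate modulo the combinations $(\id-\tau)w$, which we indicate by $\equiv$.

By \eqref{rotate}, $(-1)^{(p-1)j}\gvf_{[j]}\equiv\gvf_{[0]}\tau^{-j}$, so $\lambda_\gvf\equiv\gvf_{[0]}\NN$. Using $\NN\tau=\tau\NN=\NN$ and \eqref{rotate} once more, we obtain
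\[
\lambda_\gvf\lambda_\psi\equiv\gvf_{[0]}\NN\psi_{[0]}\NN=\sum_{j=0}^{n-q+1}(-1)^{(q-1)j}\gvf_{[0]}\psi_{[j]}\NN.
\]
The terms with $j<p$ add up to $(\gvf\bar\circ\psi)_{[0]}\NN\equiv\lambda_{\gvf\bar\circ\psi}$. The others add up to
\[
E(\gvf,\psi):=\sum_{\substack{i,i'\ge0\\ i+i'=n+1-p-q}}(-1)^{(q-1)(p+i)}\langle\gvf,\one^i,\psi,\one^{i'}\rangle\NN.
\]
Applying $\tau^{i'+1}$ turns a summand into $\langle\psi,\one^{i'},\gvf,\one^i\rangle\NN$, with a sign whose exponent is
\[
(q-1)(p+i)+(i+i'+1)(i'+1)+n(q+i').
\]
As $n=p+q+i+i'-1$, this has the parity of $(p-1)(i'+1)$, which is that of $(p-1)(q-1)+(p-1)(q+i')$. Thus $E(\gvf,\psi)\equiv(-1)^{(p-1)(q-1)}E(\psi,\gvf)$, and these terms cancel in $[\lambda_\gvf,\lambda_\psi]$.
\end{proof}

\subsection{The mixed Leibniz rule}
On a $0$-chain $x=x_0$, the Lie derivative is
\[
\lie_\gvf(x)=(x,\gvf)\quad\text{if }p=0,\qquad \lie_\gvf(x)=\gvf(x)\quad\text{if }p=1.
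\]

\begin{proposition}\label{leibnizprop}
The natural operation $F_{\psi\otimes\gvf}:=(-1)^q\big([\iota_\psi,\lie_\gvf]-\iota_{\{\psi,\gvf\}}\big)$ lies in the image of $\nabla$.
\end{proposition}

\begin{proof}
The operation has degree $1$. Lemmas~\ref{caplemma} and~\ref{lielemma}, together with $\delta\{\psi,\gvf\}=\{\delta\psi,\gvf\}-(-1)^q\{\psi,\delta\gvf\}$, give
\[
[\bb,F_{\psi\otimes\gvf}]=-F_{\delta\psi\otimes\gvf}-(-1)^qF_{\psi\otimes\delta\gvf},
\]
that is, $\nabla F=0$. On a $0$-chain, $F_{\psi\otimes\gvf}$ takes values in degree $1-p-q$. This leaves three cases:
\[
\begin{array}{ll}
(q,p)=(0,0):&F_{\psi\otimes\gvf}(x)=(x\psi,\gvf)-(x\psi,\gvf)=0,\\[2pt]
(q,p)=(1,0):&F_{\psi\otimes\gvf}(x)=-x\psi(\gvf)+x\psi(\gvf)=0,\\[2pt]
(q,p)=(0,1):&F_{\psi\otimes\gvf}(x)=\gvf(x)\psi-\gvf(x\psi)+x\gvf(\psi)=\delta\gvf(x,\psi).
\end{array}
\]
Let $G$ be the operation of degree $2$ whose only nonzero component is
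\[
G_{\psi\otimes\gvf}(x):=-\gvf(x,\psi)\qquad\text{for }n=0,\ (q,p)=(0,2).
\]
Then $F-\nabla G$ vanishes on $0$-chains, and Theorem~\ref{reduction} applies.
\end{proof}

\section{The Batalin-Vilkovisky module}

\subsection{The Cartan-Rinehart homotopy formula}

\begin{proposition}\label{cartanprop}
There is a natural operation $S$ of degree $2$ such that
\[
\lie_\gvf=[\BB,\iota_\gvf]+[\bb,S_\gvf]-S_{\delta\gvf}
\]
for every cochain $\gvf$.
\end{proposition}

\begin{proof}
We must show that $F_\gvf:=\lie_\gvf-[\BB,\iota_\gvf]$ lies in the image of $\nabla$. Lemmas~\ref{caplemma} and~\ref{lielemma} and $[\bb,\BB]=0$ give $[\bb,F_\gvf]=-F_{\delta\gvf}$, so $\nabla F=0$.

On a $0$-chain we have $\BB(x)=(1,x)+(x,1)$, and only $p\le1$ contributes. For $p=0$,
\begin{align*}
F_\gvf(x)&=(x,\gvf)-(1,x\gvf)-(x\gvf,1)+(\gvf,x)+(x\gvf,1)\\
&=\bb(1,x,\gvf).
\end{align*}
For $p=1$,
\[
F_\gvf(x)=\gvf(x)-\gvf(x)-x\gvf(1)=-x\,\delta\gvf(1,1).
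\]
Let $G$ be the operation of degree $2$ whose only nonzero components are, for $n=0$,
\[
G_\gvf(x):=(1,x,\gvf)\quad\text{if }p=0,\qquad G_\gvf(x):=x\gvf(1,1)\quad\text{if }p=2.
\]
Then $F-\nabla G$ vanishes on $0$-chains, and Theorem~\ref{reduction} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Proposition~\ref{model}, we may take $\cO=C^\bullet_M(U)$ and $\cM=C^\cyc_\bullet(U,M)$. Corollary~\ref{galg} provides the Gerstenhaber algebra $H^\bullet_M(U)$. By Lemmas~\ref{caplemma} and~\ref{lielemma}, a cocycle $\gvf$ induces operators $\iota_\gvf$ and $\lie_\gvf$ on $H^M_\bullet(U)$ that depend only on its class and satisfy \eqref{actions}. The operator $\BB$ descends to homology and squares to zero. Applied to cocycles, Propositions~\ref{leibnizprop} and~\ref{cartanprop} give \eqref{leibniz} and \eqref{cartan}. \qed

\begin{proof}[Proof of Corollary~\ref{exttor}]
For a stable anti Yetter-Drinfel'd module one has $\ttt^{n+1}=\id$ on $C_n(U,M)$, see \cite{KK2}. Hence $C^\cyc_\bullet(U,M)=C_\bullet(U,M)$ and $C^\bullet_M(U)=C^\bullet(U,A)$. Both complexes arise from the bar resolution of $A$, which is projective under the stated hypothesis \cite[Lemma~2]{KK1}. They therefore compute $\Tor^U(M,A)$ and $\Ext_U(A,A)$.
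\end{proof}

\begin{rem}
After \S\ref{algebra}, the argument uses only Definition~\ref{cycmod}. It thus yields a differential calculus for every cyclic module over an operad with multiplication, and it never passes to normalised complexes. The homotopy $S$ is obtained by recursion. We do not derive the closed expression for such a homotopy given in \cite{KK3}, nor its commutation with $\BB$. These matter for cyclic homology, but play no part in Theorem~\ref{main}.
\end{rem}

\end{document}
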